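# Simultaneous Equations without Uniqueness or Invertibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric identification of simultaneous equations has relied on a one-to-one relation between shocks and outcomes. That relation breaks down under multiple equilibria, corner solutions, and endogenous entry. We show that it is not needed when each shock is added to an observed shifter. The shock distribution and equilibrium behavior, including equilibrium selection, are identified if some outcomes are compatible with only finitely many values of the resulting index, one of which is not a rigid translate of another. Regular real-analytic systems satisfy this condition, and an example shows that its last clause cannot be dropped. For invertible systems with log-concave shocks, we also characterize when identification survives selection rules that depend directly on the shifters.

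**Keywords** Simultaneous equations · Multiple equilibria · Identification · Demand · Market entry

**JEL classification** C14 · C30 · C57

## 1. Introduction

A simultaneous equations model describes how shocks determine a vector of outcomes. Its equilibrium is *unique* if each value of the shocks yields one outcome. The model is *invertible* if each outcome comes from one value of the shocks. The nonparametric theory of these models is built on these two properties.¹ Both are fragile. Pricing games and models of social interactions can have several equilibria, and a product that is not offered reveals neither its demand shock nor its cost shock. To our knowledge, it has remained open whether the model is nonparametrically identified when both properties fail.

> ¹ Matzkin (2008, 2015) and Berry and Haile (2018) assume both. Matzkin (2012) allows the solution of a one-to-one system to be censored, and Duffy and Mavroeidis (2026) extend Matzkin's argument to nonsmooth systems. Berry and Haile (2014) and Borusyak et al. (2026) assume that demand is invertible. Jovanovic (1989) describes the difficulties created by multiple equilibria.

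We give a positive answer for models in which each shock enters through an index with an observed shifter. The equations, the shock distribution, and the selection rule are all unknown. We require that, with positive probability, the outcome narrows the index down to finitely many values, one of which does not move rigidly with another. The remaining outcomes are unrestricted, and there need not be any outcome at which the model can be inverted.

The result has two economic implications. First, demand is point identified under endogenous entry without a model of the entry game and without an instrument for entry, provided that fixed costs are independent of the other shocks and the shifters. By comparison, Ciliberto, Murry and Tamer (2021) obtain bounds in a parametric model that allows correlated fixed costs. Second, in analytic systems the data determine the entire equilibrium set, including equilibria that are never played.

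Our strategy comes from Kashaev and Salcedo (2019), who study binary games. They treat the distribution of outcomes given the latent index as a parameter, and recover it from an exclusion restriction and bounded completeness. This avoids solving or inverting the model. It does require the shock distribution, which they pin down through parametric restrictions and limits along rays. Our main step is to recover that distribution nonparametrically.

Two ingredients of this step are borrowed. Integrating the density of outcomes over the shifters is a device of Berry and Haile (2014, 2018), whose results are the closest to ours. Eliminating an unknown common factor from two convolutions is the cross-relation method of signal processing (Xu et al., 1995). What is new is an argument on countable subgroups that extracts the shock distribution from the resulting identity.

Section 5 drops the exclusion restriction for invertible systems. Identification then depends on the tails of the shocks. If selection probabilities do not fade away, it holds for normal shocks and can fail for logistic ones. Echenique and Komunjer (2009) also use tail conditions, to test comparative statics in models with multiple equilibria.

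## 2. Motivating Example

We first show that smoothness, completeness, and a finite number of preimages do not suffice for identification. A market share is given by $\mathbf y=m(\mathbf z-\mathbf e)$, where $\mathbf z$ is observed and independent of the shock $\mathbf e$. Boldface denotes random objects. The researcher knows neither $m$ nor the density of $\mathbf e$.

### 2.1. Failure of Identification

Let $m_1(v)=\sin^2(\pi v)$ on $[0,7/2]$, with $m_1=0$ to the left of this interval and $m_1=1$ to the right. Define
$$m_2(v)=m_1(v+1)+m_1(v-2)-m_1(v).$$
Both functions are continuously differentiable. We have $m_1(v)=m_1(v+1)$ if $v\in[0,5/2]$ or $v\ge 7/2$, and $m_1(v)=m_1(v-2)$ if $v\le0$ or $v\in[2,7/2]$. Hence the unordered pairs $\{m_2(v),m_1(v)\}$ and $\{m_1(v+1),m_1(v-2)\}$ always coincide. For every function $b$,
$$b(m_2(v))=b(m_1(v+1))+b(m_1(v-2))-b(m_1(v)). \tag{1}$$

Let $f_2$ be the $N(0,2)$ density, and set
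$$f_1(u)=f_2(u+1)+f_2(u-2)-f_2(u).$$
The ratios $A=f_2(u+1)/f_2(u)$ and $B=f_2(u-2)/f_2(u)$ satisfy $A^2B=\exp(-3/2)$. By the arithmetic–geometric mean inequality, $A+B\ge 3(A^2B/4)^{1/3}>1$. So $f_1$ is a positive density, with mean 1 and variance 6.

Integrating (1) at $v=z-u$ against $f_2(u)$ shows that $(m_1,f_1)$ and $(m_2,f_2)$ imply the same distribution of $\mathbf y$ at every $z$. Completeness is not at fault. The characteristic function of $f_1$ is that of $f_2$ multiplied by $\exp(-it)+\exp(2it)-1$, which has no real zeros.

### 2.2. Consequences for Counterfactuals

Consider a policy that insures the market by fixing the shock at its mean. At $z=3/2$, the first model predicts a share of $m_1(1/2)=1$. The second predicts $m_2(3/2)=0$.

In both models, each share in $(0,1)$ has seven preimages. The trouble is that every preimage has a companion at a fixed integer distance. The data cannot tell whether these jumps belong to the function or to the shock.

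## 3. Framework

### 3.1. Shocks and Shifters

The researcher observes an outcome $\mathbf y$, with values in a standard Borel space $Y$, and shifters $\mathbf z\in\mathbb R^d$. The shock $\mathbf e\in\mathbb R^d$ has an unknown distribution $F$. The *index* is $\mathbf v=\mathbf z-\mathbf e$. Other covariates are held fixed.

**Assumption 1.** The shifters have a density that is positive on $\mathbb R^d$, and they are independent of $\mathbf e$.

**Assumption 2.** The characteristic function $\hat F$ has no zeros.

Assumption 2 makes the translates of $F$ boundedly complete (Lemma B.1). It allows any dependence among the components of $\mathbf e$ and requires no moments.

### 3.2. Distribution of Play

**Assumption 3 (Exclusion Restriction).** There is a Markov kernel $h$ such that the distribution of $\mathbf y$ given $(\mathbf z,\mathbf e)$ is $h(\cdot\mid\mathbf v)$.

Following Kashaev and Salcedo (2019), we call $h$ the *distribution of play*. It combines the equations with the selection rule, which may be random. A *structure* is a pair $(F,h)$.

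*Example 1.* Agent $i$ chooses $y_i=G_i(v_i+\gamma_i(y_{-i}))$, where $G_i$ is increasing. Then $v_i=G_i^{-1}(y_i)-\gamma_i(y_{-i})$, so the model is invertible. Strong interactions produce multiple equilibria.

*Example 2.* There are $K$ potential products. The index $\mathbf v=(\boldsymbol\delta,\boldsymbol\kappa)\in\mathbb R^{2K}$ collects their demand and marginal cost indices. Firms observe $\mathbf v$ and their fixed costs, decide whether to enter, and set prices. The outcome consists of the set $A$ of active products, their prices $p_A$, and their shares $\sigma_A(\delta_A,p_A)$. Assumption 3 holds if behavior depends only on $\mathbf v$ and on fixed costs and sunspots that are independent of $(\mathbf z,\mathbf e)$. In general, neither uniqueness nor invertibility holds.

### 3.3. Compatible Indices

Let $Q$ be the distribution of $\mathbf y$. Let $V(y)$ be the support of the distribution of $\mathbf v$ given $\mathbf y=y$. We call its elements the indices *compatible* with $y$.

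**Assumption 4 (Finite Ambiguity).** There are a set $B$ with $Q(B)>0$ and a measurable map $r:B\to\mathbb R^d$ such that:

1. for each $y\in B$, the set $V(y)$ is finite and contains $r(y)$;
2. for each $a\ne0$, $Q\{y\in B: r(y)+a\in V(y)\}=0$.

The researcher does not need to know $B$ or $r$. Both models in Section 2 satisfy the first condition and violate the second. In contrast, $\mathbf y=\mathbf v^2$ satisfies both, because the distance between $\sqrt y$ and $-\sqrt y$ changes with $y$.

A *regular analytic system* is a real-analytic map $E:\mathbb R^d\times Y\to\mathbb R^d$, with $Y\subseteq\mathbb R^d$ open, whose equilibrium set $M=\{(v,y):E(v,y)=0\}$ has the following properties. The set $M$ is connected, the derivative of $E$ has rank $d$ on $M$, and $\partial_vE$ is nonsingular at some point of $M$. Moreover, $\{v:(v,y)\in M\}$ is bounded for each $y$.

**Proposition 3.1.** *Under Assumptions 1 and 3, each of the following implies Assumption 4.*

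1. *There is a set $B$ with $Q(B)>0$ such that $\mathbf v$ is a measurable function of $\mathbf y$ when $\mathbf y\in B$.*
2. *There is an open subset $B$ of a Euclidean space, with $Q(B)>0$, on which $Q$ has a density and $\mathbf v\in\{r_1(\mathbf y),\dots,r_n(\mathbf y)\}$. The maps $r_i$ are continuously differentiable, and their Jacobian matrices are pairwise distinct almost everywhere.*
3. *$E(\mathbf v,\mathbf y)=0$ a.s. for a regular analytic system $E$.*

The proof is in Appendix A. None of these conditions limits the number of equilibria or how they are selected.

### 3.4. Relation to Existing Approaches

Berry and Haile (2014) offer two routes to identification. One uses a change of variables and assumes that equilibrium prices are unique. The other assumes that the distribution of the outcomes given the shifters is complete.

In our setting, random selection rules out the second route as well. Suppose that $\mathbf v=r(\mathbf y)$ and that $0<h(C\mid\mathbf v)<1$ with positive probability for some set $C$. Then
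$$\mathbb 1(\mathbf y\in C)-h(C\mid r(\mathbf y))$$
is a nonzero bounded function of $\mathbf y$ with mean zero given $\mathbf z$. We require completeness only for the index.

## 4. Identification

### 4.1. Definition of Identification

A structure implies the conditional distribution $P_z(C)=\int h(C\mid z-e)\,F(de)$. Two structures are *observationally equivalent* if, for each $C$, they imply the same $P_z(C)$ for almost every $z$.

The location of the shock is a normalization. Adding a constant $c$ to $\mathbf e$ and replacing $h(\cdot\mid v)$ with $h(\cdot\mid v+c)$ changes nothing. We call the result a *translate* of $(F,h)$, and we do not distinguish kernels that agree almost everywhere.

**Definition 1.** The structure $(F,h)$ is *identified* if every observationally equivalent structure that satisfies Assumption 4 is a translate of it.

### 4.2. Identification of the Shock Distribution and the Distribution of Play

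Under Assumption 1, the index has a positive density $k$. Define
$$\mu_y(dv)=k(v)^{-1}\Pr(\mathbf v\in dv\mid\mathbf y=y).$$
This nonzero measure has support $V(y)$, and it satisfies $\mu_y(dv)\,Q(dy)=h(dy\mid v)\,dv$. Tildes mark the corresponding objects for a second structure.

**Lemma 4.1.** *Under Assumptions 1 and 3, observationally equivalent structures satisfy*
$$\mu_y*F=\tilde\mu_y*\tilde F\quad\text{for $Q$-almost every } y. \tag{2}$$

*Proof.* For Borel sets $A\subseteq\mathbb R^d$ and $C\subseteq Y$, Tonelli's theorem gives
$$\int_C(\mu_y*F)(A)\,Q(dy)=\int\!\!\int_{A-e}h(C\mid v)\,dv\,F(de)=\int_AP_z(C)\,dz.$$
Thus $\mu_y*F$, multiplied by the density of $\mathbf z$, is a version of the distribution of $\mathbf z$ given $\mathbf y=y$. The same is true of $\tilde\mu_y*\tilde F$. Conditional distributions are unique almost everywhere, and the density of $\mathbf z$ is positive. ∎

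If $\mu_y$ and $\tilde\mu_y$ are point masses, (2) says that $\tilde F$ is a shift of $F$. This is the classical case. In general, each outcome shows only a mixture of shifts of $F$, with unknown locations and weights. The next result separates $F$ from these mixtures.

**Proposition 4.2.** *Suppose that Assumptions 1–4 hold. If $(\tilde F,\tilde h)$ is observationally equivalent to $(F,h)$ and satisfies Assumption 4, then $\tilde F$ is a shift of $F$.*

*Proof.* Let $(B,r)$ and $(\tilde B,\tilde r)$ come from Assumption 4. The sets $B$ and $\tilde B$ may be disjoint. Remove from both the null set on which (2) fails.

(*Step 1: Eliminating the shocks.*) By (2), $\mu_y$ and $\tilde\mu_y$ have the same total mass. For $y\in B\cup\tilde B$, one of them has finite support, so this mass is finite and positive. Take $y\in B$ and $y'\in\tilde B$. Applying (2) at $y$ and then at $y'$ gives
$$\mu_y*\tilde\mu_{y'}*F=\tilde\mu_y*\tilde\mu_{y'}*\tilde F=\tilde\mu_y*\mu_{y'}*F.$$
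Since $\hat F$ has no zeros,
$$\mu_y*\tilde\mu_{y'}=\tilde\mu_y*\mu_{y'}. \tag{3}$$
The left side has finite support. The support of a convolution of nonnegative measures contains the sum of their supports. Hence $\tilde\mu_y$ and $\mu_{y'}$ also have finite support.

(*Step 2: Isolating one compatible index.*) Fix $y'\in\tilde B$. Let $\Lambda$ be the additive group generated by the supports of $\mu_{y'}$ and $\tilde\mu_{y'}$. It is countable. By Assumption 4, we can therefore choose $y\in B$ such that $r(y)$ is the only point of $V(y)$ in the coset $C=r(y)+\Lambda$.

Restriction to $C$ commutes with convolution by any measure concentrated on $\Lambda$. Restricting (3) to $C$ gives
$$\mu_y(\{r(y)\})\;\delta_{r(y)}*\tilde\mu_{y'}=(\tilde\mu_y|_C)*\mu_{y'},$$
where $\delta_v$ is the unit mass at $v$. The coefficient on the left is positive, so $\tilde\mu_{y'}=\nu*\mu_{y'}$ for a nonnegative measure $\nu$. Comparing total masses shows that $\nu$ is a probability measure.

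Equation (2) at $y'$ now reads $\mu_{y'}*F=\mu_{y'}*\nu*\tilde F$. The Fourier transform of $\mu_{y'}$ is a nonzero finite sum of exponentials, so it is nonzero on a dense set. By continuity of characteristic functions, $F=\nu*\tilde F$.

(*Step 3: Symmetry.*) Step 2 used only (2), (3), and Assumption 4. Exchanging the two structures gives a probability measure $\nu'$ with $\tilde F=\nu'*F$. Then $F=\nu*\nu'*F$, so $\nu*\nu'=\delta_0$. A sum of two independent random vectors is constant only if each of them is constant. Hence $\nu$ is a point mass. ∎

**Theorem 4.3.** *Under Assumptions 1–4, $(F,h)$ is identified.*

*Proof.* By Proposition 4.2, we can translate the second structure so that $\tilde F=F$. For each Borel set $C$,
$$\int\big[h(C\mid z-e)-\tilde h(C\mid z-e)\big]F(de)=0\quad\text{for almost every } z.$$
Lemma B.1 gives $h(C\mid\cdot)=\tilde h(C\mid\cdot)$ almost everywhere. Applying this to a countable algebra that generates the Borel sets of $Y$ yields $h=\tilde h$. ∎

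The last proof is the completeness argument of Kashaev and Salcedo (2019). It carries identification from $B$ to all other outcomes, however little those outcomes reveal about the index.

### 4.3. Equilibria, Entry, and Local Variation

From now on, fix the location of the shock. Theorem 4.3 then determines the joint distribution of $(\mathbf v,\mathbf y)$.

**Corollary 4.4.** *Under Assumptions 1–3, the equilibrium set $M$ is identified within the class of regular analytic systems.*

The proof is in Appendix A. In particular, the data reveal whether multiple equilibria exist, even if the same one is always selected.

**Corollary 4.5.** *In Example 2, suppose that Assumptions 1–3 hold, that all products are offered with positive probability, and that shares and prices determine the index in those markets. Then the distribution of demand and cost shocks is identified. So is the probability of each market structure given the index. Each demand function $\sigma_A$ is identified almost everywhere with respect to the distribution of $(\boldsymbol\delta_A,\mathbf p_A)$ in markets with active set $A$.*

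*Proof.* Assumption 4 holds by part 1 of Proposition 3.1. Each object is a feature of the joint distribution of $(\mathbf v,\mathbf y)$. ∎

Berry and Haile (2014) give economic conditions under which shares and prices determine the index. Corollary 4.5 uses them only in markets with full entry. Elsewhere, firms may play any entry and pricing game consistent with Assumption 3.

**Corollary 4.6.** *Restrict attention to structures whose shock is the sum of a nondegenerate normal vector and an independent vector. Then Theorem 4.3 holds if $\mathbf z$ has a density that is positive on some nonempty open set, in place of full support.*

*Proof.* The map $z\mapsto P_z(C)$ is the convolution of a bounded function with a normal density, so it is real-analytic. Equivalence on an open set therefore extends to $\mathbb R^d$. The index has a positive density under any distribution of $\mathbf z$, so changing that distribution alters neither the $Q$-null sets nor $V(y)$. Give $\mathbf z$ a positive density and apply Theorem 4.3. ∎

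## 5. Beyond the Exclusion Restriction

Assumption 3 prevents selection from responding to the shifters separately from the index. Kashaev and Salcedo (2019) show that, in binary games, Nash behavior cannot be discerned without such a restriction. With continuous outcomes it can sometimes be dropped.

Let $Y\subseteq\mathbb R^d$ be open, and fix nonempty open subsets $Y_1\supseteq Y_2\supseteq\cdots$. These represent increasingly extreme outcomes, at which the equilibrium is eventually unique.

**Assumption 5.**

1. $r(\mathbf y)=\mathbf v$, where $r:Y\to\mathbb R^d$ is continuously differentiable and its Jacobian determinant $J$ is nonzero almost everywhere.
2. The shock has mean zero and a continuous positive density $f$.
3. For some $n$, each $y\in Y_n$ is the only solution of $r(\cdot)=r(y)$.

A *selection rule* gives the probability $\lambda(y,z)$ that $y$ is selected when the shifters equal $z$ and the index equals $r(y)$. Since $e=z-r(y)$, this allows any dependence on shocks and shifters. By the area formula, $\mathbf y$ has conditional density
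$$p(y\mid z)=\lambda(y,z)\,f(z-r(y))\,|J(y)|. \tag{4}$$

In this section, the competing structures are all those that satisfy Assumptions 1 and 5, with arbitrary selection rules. We say that $r$ is *identified* if every observationally equivalent one has $\tilde r=r$ $Q$-almost everywhere.

**Proposition 5.1.** *Under Assumptions 1 and 5, $f$ is identified. If the true structure also satisfies Assumptions 2 and 3, then $r$ is identified.*

To go further, call a selection rule *persistent* if, for almost every $y$, the function $\lambda(y,\cdot)$ is either zero or bounded away from zero. Some equilibria, such as unstable ones, may never be played. Those that are played do not fade away as $z$ moves. Define
$$D(f)=\Big\{a\in\mathbb R^d:\ \inf_u f(u+a)/f(u)>0\Big\}.$$
We say that $f$ has *thin tails* if the origin is an extreme point of the convex hull of $D(f)$. We call $a\neq0$ a *flat direction* if there is $L$ such that $|\log f(u+ta)-\log f(u)|\le L|t|$ for all $u$ and $t$.

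**Theorem 5.2.** *Suppose that Assumptions 1 and 5 hold.*

1. *If $f$ has thin tails and the true selection rule is persistent, then $r$ is identified.*
2. *Suppose that $f$ has a flat direction, and that some equation $r(y)=v^0$ has three solutions with $J(y)\ne0$. Then there is a persistent selection rule under which $r$ is not identified.*

The proofs of both results are in Appendix A. Part 1 follows the second idea of Kashaev and Salcedo (2019), which is to learn from the limits of a ratio as the shifters diverge. A wrong value of $r(y)$ eventually requires a selection probability above one.

For log-concave densities, thin tails are equivalent to the absence of flat directions (Lemma B.3). The theorem is then a characterization.

**Corollary 5.3.** *Suppose that Assumptions 1 and 5 hold, that $f$ is log-concave, and that some index has three equilibria with $J\ne0$. Then $r$ is identified under every persistent selection rule if and only if $f$ has no flat direction.*

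Normal shocks and independent Gumbel shocks have no flat direction. Independent logistic or Laplace shocks do. Persistence cannot be dropped for any $f$, as we note after the proof.

## 6. Conclusion

We have shown that a simultaneous system with additive indices can be identified without a unique equilibrium and without being invertible anywhere. It is enough that some outcomes leave a finite ambiguity about the index, with one compatible value that does not move rigidly with another. When selection depends directly on the shifters, the tails of the shocks decide whether identification survives.

Our results do not nest those for one-to-one systems. Berry and Haile (2018) allow unknown transformations of the shifters and weaker support conditions, while we keep the index linear. We also do not cover fixed costs that are correlated with demand shocks, or models in which every outcome is compatible with a continuum of indices.

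## A. Omitted Proofs

### A.1. Proof of Proposition 3.1

Under condition 1, $V(y)$ is a singleton for $Q$-almost every $y\in B$, so Assumption 4 is immediate. In the other two cases, we show that $V(y)$ is finite for $Q$-almost every $y\in B$, and that for each $a\neq0$ it almost never contains two points that differ by $a$. We can then take $r(y)$ to be its lexicographically largest element.

Under condition 2, $V(y)\subseteq\{r_1(y),\dots,r_n(y)\}$ for $Q$-almost every $y\in B$. The derivative of a continuously differentiable map vanishes almost everywhere on each of its level sets. Hence $\{r_i-r_j=a\}$ is Lebesgue-null for $i\ne j$, and so it is $Q$-null.

Under condition 3, take $B=Y$. The set $M$ is a connected real-analytic manifold of dimension $d$. A real-analytic function on $M$ either vanishes identically or has a null zero set. Let $\mathrm{pr}:M\to Y$ be the projection. Its critical set is $N_0=\{\det\partial_vE=0\}\cap M$, which is therefore null.

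We claim that $Q(\mathrm{pr}(N))=0$ for every closed null set $N\subseteq M$. The image $\mathrm{pr}(N)$ is Lebesgue-null. Its preimage is null in $M$, because $\mathrm{pr}$ is a local diffeomorphism outside $N_0$. The projection of this preimage onto the $v$-coordinates is again Lebesgue-null. Since $\mathbf v$ has a density, the claim follows.

Apply the claim to $N_0$. For $Q$-almost every $y$, the set $\{v:(v,y)\in M\}$ is discrete, closed, and bounded, hence finite. It contains $V(y)$.

Now fix $a\ne0$ and let $N_a=\{(v,y)\in M:E(v+a,y)=0\}$. If $N_a=M$, then $(v,y)\in M$ implies $(v+na,y)\in M$ for all $n\geq1$, which contradicts boundedness. So $N_a$ is null, and $Q(\mathrm{pr}(N_a))=0$. ∎

### A.2. Proof of Corollary 4.4

Consider observationally equivalent structures generated by $E$ and $\tilde E$. By Proposition 3.1 and Theorem 4.3, they imply the same distribution of $(\mathbf v,\mathbf y)$. This distribution is concentrated on $M\cap\tilde M$. That set is not null in $M$, because $\mathbf v$ has a density. Thus the analytic map $\tilde E$ vanishes on a non-null subset of $M$, and hence on all of $M$. So $M\subseteq\tilde M$. The reverse inclusion follows in the same way. ∎

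### A.3. Proof of Proposition 5.1

Take two observationally equivalent structures, and $n$ large enough for both. Then $\lambda=\tilde\lambda=1$ almost everywhere on $Y_n\times\mathbb R^d$. By (4), there is $y\in Y_n$ with $J(y)\neq0$ and
$$f(z-r(y))\,|J(y)|=\tilde f(z-\tilde r(y))\,|\tilde J(y)|\quad\text{for almost every } z.$$
Integrating over $z$ gives $|J(y)|=|\tilde J(y)|$. So $\tilde f$ is a shift of $f$. Both have mean zero, hence $\tilde f=f$.

It follows that $\tilde r(\mathbf y)$ and $\mathbf v$ have the same distribution given $\mathbf z$. If the true structure satisfies Assumption 3, then for each Borel set $A$,
$$\int\big[h(\tilde r^{-1}(A)\mid z-e)-\mathbb 1(z-e\in A)\big]f(e)\,de=0\quad\text{for almost every }z.$$
By Lemma B.1, $h(\tilde r^{-1}(A)\mid v)=\mathbb 1(v\in A)$ almost everywhere. Letting $A$ range over a countable base of $\mathbb R^d$ gives $\tilde r(\mathbf y)=\mathbf v=r(\mathbf y)$ a.s. ∎

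### A.4. Proof of Theorem 5.2

(*Part 1.*) By Proposition 5.1, $\tilde f=f$. For $Q$-almost every $y$, persistence gives $c(y)>0$ with $\lambda(y,\cdot)\ge c(y)$, and $J(y)\ne0$. Since $\tilde\lambda\le1$, equation (4) implies
$$c(y)\,f(z-r(y))\,|J(y)|\le f(z-\tilde r(y))\,|\tilde J(y)|$$
for almost every $z$. By continuity, this holds for all $z$. Hence $r(\mathbf y)-\tilde r(\mathbf y)\in D(f)$ a.s.

Both $\mathbf z-\tilde r(\mathbf y)$ and $\mathbf z-r(\mathbf y)$ have density $f$. Their difference $r(\mathbf y)-\tilde r(\mathbf y)$ is therefore integrable with mean zero. By Lemma B.2, it is zero a.s.

(*Part 2.*) After an affine change of the index coordinates, assume that $v^0=0$ and that the flat direction is the first basis vector $a$. Choose a cube $N=(-\varepsilon,\varepsilon)^d$ and disjoint open sets $N_1,N_2,N_3\subseteq Y$ that $r$ maps diffeomorphically onto $N$. Write $\bar v=(0,v_2,\dots,v_d)$.

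When $v\in N$, select the equilibrium in $N_1$ and the equilibrium in $N_2$ each with probability
$$c\,\frac{f(z-\bar v)}{f(z-v)},\qquad c=\tfrac14\exp(-L\varepsilon). \tag{5}$$
Select the equilibrium in $N_3$ with the remaining probability. When $v\notin N$, use any measurable rule that does not depend on $z$. The probability in (5) lies between $\exp(-2L\varepsilon)/4$ and $1/4$, so this rule is persistent. Given $z$, each of the first two branches contributes $c\,f(z-\bar v)$ to the density of $\mathbf v$ on $N$. This contribution does not depend on $v_1$.

Let $\psi$ be a nonzero smooth function with compact support in $N$ and $|\partial_1\psi|\le1/2$. The maps $T_\pm(v)=v\pm\psi(v)a$ are diffeomorphisms of $N$. They preserve $\bar v$ and equal the identity near the boundary. Define
$$\tilde r=T_+^{-1}\circ r\ \text{ on }N_1,\qquad \tilde r=T_-^{-1}\circ r\ \text{ on }N_2,\qquad \tilde r=r\ \text{ elsewhere}.$$
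The map $\tilde r$ is continuously differentiable, with a nonzero Jacobian almost everywhere. It satisfies part 3 of Assumption 5, because $r(Y_n)$ does not meet $N$ and $\tilde r^{-1}(N)=r^{-1}(N)$.

The first two branches contribute $c\,f(z-\bar v)(1\pm\partial_1\psi(v))$ to the conditional density of $\tilde r(\mathbf y)$. Their sum is unchanged. Hence $\mathbf z-\tilde r(\mathbf y)$ has density $f$ and is independent of $\mathbf z$. The same data are thus generated by $\tilde r$, with the probabilities in (5) multiplied by $1\pm\partial_1\psi$. This selection rule is also persistent, and $\tilde r(\mathbf y)\ne r(\mathbf y)$ with positive probability. ∎

For an arbitrary $f$, replace $c$ with $c(z)=\frac14\inf_{v\in N}f(z-v)/f(z-\bar v)>0$. The construction still yields observationally equivalent structures, although the selection rule need not be persistent. This shows that persistence cannot be dropped from part 1.

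## B. Auxiliary Results

**Lemma B.1.** *Suppose that $\hat F$ has no zeros. If $b$ is bounded and measurable, and $\int b(z-e)F(de)=0$ for almost every $z$, then $b=0$ almost everywhere.*

*Proof.* This is classical; see Mattner (1993). Let $\phi$ be a normal density. Then $b*(F*\phi)=0$, and $F*\phi$ is an integrable function whose Fourier transform has no zeros. By Wiener's theorem, its translates span a dense subspace of $L^1$. Hence $b=0$ almost everywhere. ∎

**Lemma B.2.** *An integrable random vector with values in a convex set $C\subseteq\mathbb R^d$, whose mean is an extreme point of $C$, is a.s. constant.*

*Proof.* The mean of an integrable random vector with values in $C$ belongs to $C$, even if $C$ is not closed (Rubin and Wesler, 1958). If the vector is not constant, some event and its complement have positive probability and different conditional means. Both means lie in $C$, and the overall mean is a strict convex combination of them. This contradicts extremality. ∎

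**Lemma B.3.** *A positive log-concave density has thin tails if and only if it has no flat direction.*

*Proof.* Let $g=-\log f$ and $g_\infty(a)=\sup_u[g(u+a)-g(u)]$. This is the recession function of $g$, which is convex and positively homogeneous (Rockafellar, 1970, Theorem 8.5). Thus $D(f)=\{g_\infty<\infty\}$ is a convex cone. The origin fails to be an extreme point exactly when $a$ and $-a$ both lie in $D(f)$ for some $a\ne0$. In that case, homogeneity shows that $a$ is flat, with $L=\max\{g_\infty(a),g_\infty(-a)\}$. Conversely, if $a$ is flat, then $a$ and $-a$ lie in $D(f)$. ∎
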